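\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}

\begin{center}
MISFIRE RATE AND BURNED FUEL MASS IN SPARK IGNITION \\
ENGINES WITH STOCHASTIC INJECTION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study analytically the two fluid model of a spark ignition engine with
residual gas fraction $\alpha$ and a fluctuating fuel feed. For any stationary
ergodic noise we express the misfire rate of the step combustion curve through
a packing of intervals, and prove that no curve with the same ignition limits
misfires more often. At an ignition limit, noise of small amplitude $\sigma$
sustains the ignition rate $\ln(1/\alpha)/[(1-\gamma)\ln(1/\sigma)]$, where
$\gamma<1$ is the edge exponent of the curve. For $\gamma>1$ the rate stays of
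order one. For the step curve with Gaussian noise we give a convergent series
for the misfire rate at every amplitude, and its small noise asymptotics for
every mixture. They show in what sense lean combustion is the most sensitive.
\end{abstract}

\section{Introduction}

\noindent Successive cycles of a spark ignition engine burn unequal amounts of
fuel, and near the ignition limits some of them do not burn at all (Heywood
1988). Two causes act together: random disturbances of the charge, and the
residual gas, which carries the outcome of one cycle into the next. Daw {\em et
al.} (1996, 1998) combined them in a noisy map with a smooth combustion curve
and matched its simulated statistics to measurements. Wendeker {\em et al.}
(2003) considered a two fluid model with sharp ignition limits and a Gaussian
fuel feed. From simulations of three mixtures they concluded that weak feed
fluctuations can destabilize combustion, above all when it is lean. Litak {\em
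et al.} (2005) added return maps and bifurcation diagrams. Later studies
measured sequences of misfires and partial burns (Maldonado and Stefanopoulou
2018, Stiffler {\em et al.} 2021) and used residual gas models for next-cycle
control (Maldonado {\em et al.} 2022). This work rests on simulations and data.
We know of no proved formula for the misfire rate in such a model.

Related threshold systems have been analyzed as integrate-and-fire neurons.
There a firing rate exists under ergodic forcing (J\"ager 2009), and two runs
with a common input interlace (see Dou {\em et al.} 2026). At the critical
input, white noise gives a mean firing interval logarithmic in its amplitude
(Wan and Tuckwell 1982). Small noise near phase locking was treated by Baxendale
and Mayberry (2009), log-periodic exit laws are reviewed by Berglund (2014), and
passage times of autoregressive sequences were bounded by Novikov and Kordzakhia
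(2008). These results do not cover the engine, where the state left by an
ignition is random, is correlated with the next threshold, and depends on the
combustion curve.

In this paper we determine how the misfire rate depends on the noise, the
mixture and the combustion curve. The model is defined and reduced to one
threshold rule in Sec.~2. In Sec.~3 we treat a constant feed, then arbitrary
noise and arbitrary curves (Results 1 and 2), then Gaussian noise (Result 3),
and we deduce the fluctuations of burned mass. Sec.~4 contains conclusions and
limitations.

\section{Two fluid model with ignition limits}

\noindent Let $m_f(i)$ and $m_a(i)$ be the masses of unburned fuel and air just
before the spark of cycle $i$, and let $\Delta m_f(i)$ be the fuel burned in
that cycle. A fraction $\alpha$ of the cylinder content stays for the next
cycle, so that
\begin{equation}
\begin{aligned}
m_f(i+1)&=\alpha\,[m_f(i)-\Delta m_f(i)]+\delta m_f(i+1),\\
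m_a(i+1)&=\alpha\,[m_a(i)-s\,\Delta m_f(i)]+\delta m_a .
\end{aligned}
\label{bal}
\end{equation}
Put $r_i=1/\lambda_i=s\,m_f(i)/m_a(i)$. The cycle {\em ignites} if
$\phi_L<r_i<\phi_R$, and then
\begin{equation}
\Delta m_f(i)=C(r_i)\min\{m_f(i),\,m_a(i)/s\}.
\end{equation}
Otherwise it {\em misfires} and $\Delta m_f(i)=0$. The combustion curve $C$ is
any measurable function with values in $[0,1]$. The choice $C=1$ is the {\em
step curve}. We assume only $0<\alpha<\phi_L<1<\phi_R$. The values in Tab.~1 are
used for illustration.

\begin{table}[ht]
\caption{Notation, with the values of Wendeker {\em et al.} (2003). Their
exhaust ratio is our $1-\alpha$.}
\begin{center}
\begin{tabular}{l|l}
\hline
stoichiometric coefficient & $s=14.63$\\
residual gas fraction & $\alpha=0.08$\\
lean and rich ignition limits & $\phi_L=1/1.3$, $\phi_R=1/0.6$\\
fresh air feed & $\delta m_a=200$ mg\\
fresh fuel feed, its mean and amplitude & $\delta m_f$, $\delta m_{fo}$, $\sigma_{mf}$\\
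mean fuel/air equivalence ratio & $\phi=s\,\delta m_{fo}/\delta m_a$\\
ignition rate and misfire rate & $\rho$, $p=1-\rho$\\
standard normal distribution function & $\Phi$\\
\hline
\end{tabular}
\end{center}
\end{table}

With the step curve this is the model of Wendeker {\em et al.} (2003), up to two
points in which we follow Daw {\em et al.} (1998). The residual gas of a
misfiring cycle is left unburned. Also, $\lambda$ is the ratio of the unburned
masses, whereas their approximate expression includes burned residual gas.

First we change variables. With $V=\delta m_a/[s(1-\alpha)]$, let
\[
B_i=1-\frac{m_a(i)}{sV},\qquad x_i=B_i+\frac{m_f(i)}{V},\qquad
b_i=\frac{\Delta m_f(i)}{V}.
\]
Here $B_i$ measures the burned gas in the charge, and $x_i$ is the equivalence
ratio with this gas included. Eq.~\ref{bal} becomes
\begin{equation}
x_{i+1}=\alpha x_i+(1-\alpha)\frac{s\,\delta m_f(i+1)}{\delta m_a},\qquad
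B_{i+1}=\alpha(B_i+b_i).
\end{equation}
Thus $x_i$ does not depend on the combustion. We start from a constant
$B_0\in[0,\alpha]$. Since $B_i+b_i\le1$, all $B_i$ stay in $[0,\alpha]$.

Next we rewrite the ignition condition. Define
\[
h(x)=\min\Big\{\frac{x-\phi_L}{1-\phi_L},\frac{\phi_R-x}{\phi_R-1}\Big\},\qquad
\mu(x)=\min\{1,\max\{x,\phi_L\}\},
\]
and write $\mu_i=\mu(x_i)$. From $r_i-1=(x_i-1)/(1-B_i)$ we get
\begin{equation}
h(r_i)=\frac{h(x_i)-B_i}{1-B_i},\qquad\text{so cycle $i$ ignites}
\iff B_i<h(x_i).
\label{ign}
\end{equation}
At an ignition $x_i>\phi_L$ and $b_i=C(r_i)(\mu_i-B_i)$. At a misfire
$B_i+b_i\le\alpha<\mu_i$. Hence
\begin{equation}
B_i+b_i\le\mu_i\quad\text{in every cycle,}
\label{reset}
\end{equation}
with equality at every ignition of the step curve. Because
$\alpha\mu_{j-1}\le\alpha<\mu_j$, the numbers $\alpha^k\mu_{i-k}$ decrease
strictly with $k$. We define
\begin{equation}
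K_i=\min\{k\ge1:\ \alpha^k\mu_{i-k}<h(x_i)\},
\end{equation}
with $K_i=\infty$ if $h(x_i)\le0$. This integer depends on the feed alone. Let
$A_i\ge1$ be the time since the last ignition before cycle $i$. For the step
curve $B_i=\alpha^{A_i}\mu_{i-A_i}$, so after the first ignition
\begin{equation}
\text{cycle $i$ ignites}\iff A_i\ge K_i .
\label{rule}
\end{equation}

Finally, the stochastic feed is $\delta m_f(i)=\delta m_{fo}+\sigma_{mf}N_i$,
where $N_i$ is any stationary ergodic sequence with $EN_0=0$ and
$0<E|N_0|<\infty$. We take $x_i$ in its stationary regime, $x_i=\phi+\sigma X_i$,
where
\begin{equation}
X_i=\sqrt{1-\alpha^2}\sum_{j\ge0}\alpha^jN_{i-j},\qquad
\sigma=\frac{s\,\sigma_{mf}}{\delta m_a}\sqrt{\frac{1-\alpha}{1+\alpha}} .
\end{equation}
Note that $X_0$ takes each sign with positive probability. By {\em Gaussian
noise} we mean independent standard normal $N_i$. Then $X_i$ is a standard normal
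Markov chain with correlations $\alpha^{|i-j|}$.

\section{Misfires and fluctuations of burned fuel mass}

\noindent{\bf Constant feed.}
For $\sigma=0$ the integer $K_i$ is constant, and by Eq.~\ref{rule} the step
curve ignites once in every $K_i$ cycles. The value of $K_i$ changes at the
thresholds
\begin{equation}
\phi_k=\frac{\phi_L}{1-\beta\alpha^k}\ \ \text{(lean side)},\qquad
\phi_k=\phi_R-(\phi_R-1)\alpha^k\ \ \text{(rich side)},
\end{equation}
where $\beta=1-\phi_L$ and $k\ge1$. Between the two values of $\phi_1$ every
cycle burns. We call this open interval {\em plateau} 1. For $k\ge2$, plateau $k$
is the open interval between $\phi_{k-1}$ and $\phi_k$ on either side, and there
$K_i=k$. The plateaus accumulate at the ignition limits. At the limits and beyond
them nothing burns.

\medskip\noindent{\bf Arbitrary noise and arbitrary curve.}
To each cycle with $K_i<\infty$ attach the interval of cycles $I_i=(i-K_i,i]$.
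Let $M(m)$ be the largest number of pairwise disjoint intervals $I_i$ contained
in $(0,m]$.

\begin{result}
(a) For every realization of the feed and every curve, at least $M(m)$ of the
cycles $1,\dots,m$ ignite. For the step curve at most $M(m)+1$ do.

(b) For the step curve the ignition frequency converges almost surely to a
constant $\rho$, independent of $B_0$, and for all $m$
\begin{equation}
EM(m)\le m\rho\le EM(m)+1 .
\label{pack}
\end{equation}

(c) For every curve the lower and upper limits of the misfire frequency lie
almost surely between $P(h(x_0)\le0)$ and the step curve value $p=1-\rho$.
Moreover $p\le P(h(x_0)\le\alpha)$.
\end{result}

\pf Let $I_i\subset(0,m]$ and $t=i-K_i$. If the cycles $t+1,\dots,i-1$ misfire,
Eq.~\ref{reset} gives $B_i\le\alpha^{K_i}\mu_t<h(x_i)$, so cycle $i$ ignites.
Every such interval therefore contains an ignition, which proves the lower bound
in (a). For the step curve, Eq.~\ref{rule} shows that $I_i\subset(t,i]$ whenever
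$t<i$ are consecutive ignitions. So the intervals of all ignitions in $(0,m]$
except the first are disjoint and lie in $(0,m]$. This proves the upper bound.
(It is the classical argument for greedy interval scheduling; see Gavril 1972.)

The same bounds hold in every window $(t,t+m]$ with $t\ge0$. Average them over
$t$ and apply the ergodic theorem. For the step curve both limits of the ignition
frequency then lie between $EM(m)/m$ and $(EM(m)+1)/m$ for each $m$, which gives
(b). For any other curve the lower limit is at least $\sup_mEM(m)/m=\rho$. The
rest of (c) follows from Eq.~\ref{ign} and $0\le B_i\le\alpha$. \epf

The step curve is thus the worst case among all curves with the same limits.
This comparison includes smooth curves and requires no knowledge of their
dynamics.

\medskip\noindent{\bf Mixture at an ignition limit.}
Here the engine without noise never fires, and the effect of noise depends on the
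edge of the curve. We say that $C$ has {\em edge exponent} $\gamma\ge0$ if
$c_1h(r)^\gamma\le C(r)\le c_2h(r)^\gamma$ on $(\phi_L,\phi_R)$ with positive
constants $c_1,c_2$. Any curve bounded away from zero there has $\gamma=0$.

\begin{result}
Let $\phi=\phi_L$ or $\phi=\phi_R$, and let $\sigma\to0$.

(a) Let $C$ have edge exponent $0\le\gamma<1$. If $\gamma>0$, assume that $N_i$
has a uniformly bounded conditional density given its past. Then the lower and
upper limits of the ignition frequency are almost surely
\begin{equation}
(1+o(1))\,\frac{\ln(1/\alpha)}{(1-\gamma)\ln(1/\sigma)} .
\label{log}
\end{equation}

(b) If $C\le c_2h^\gamma$ with some $\gamma>1$, both limits tend to $P(X_0>0)$ at
$\phi_L$ and to $P(X_0<0)$ at $\phi_R$.
\end{result}

\pf We take $\phi=\phi_L$. The rich case is the same with $-X$ for $X$ and
$\phi_R-1$ for $\beta$. We have $h(x_i)\le\sigma X_i/\beta$, with equality if
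$x_i\le1$. At an ignition, Eq.~\ref{ign} gives $h(x_i)-B_i\le h(r_i)\le h(x_i)$.

(a) Define $\ell$ by $\sigma=\alpha^\ell$ and fix a small $\theta>0$. Call a cycle
{\em large} if $|X_i|>\sigma^{-\theta}$. By Markov's inequality large cycles have
frequency $O(\sigma^\theta)$.

For the upper bound, when $\gamma>0$, call an ignition {\em weak} if
$h(x_i)-B_i\le\sigma^{1+\theta}$. Given the past, this confines $x_i$ to two
intervals of length $O(\sigma^{1+\theta})$, while its density is $O(1/\sigma)$.
By the strong law for bounded martingale differences, weak ignitions have upper
frequency $O(\sigma^\theta)$. When $\gamma=0$ no ignition is called weak. Let
$t<i$ be consecutive ignitions, with $t$ not weak and $i$ not large. Then
\[
\alpha^{i-t}c_1\sigma^{\gamma(1+\theta)}(\phi_L-\alpha)\le\alpha^{i-t}b_t
\le B_i<\sigma^{1-\theta}/\beta ,
\]
so $i-t\ge(1-\gamma-2\theta)\ell-O(1)$. The upper frequency is therefore at most
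$1/[(1-\gamma-2\theta)\ell-O(1)]+O(\sigma^\theta)$.

For the lower bound, fix $\kappa>0$ with $P(\kappa<X_0<1/\kappa)>0$, and call a
cycle {\em good} if $\kappa<X_i<1/\kappa$. Put
$k=\lceil(1-\gamma+2\theta)\ell\rceil$. Suppose that $i$ is good, that none of
the preceding $\lceil2\ell\rceil$ cycles is large, and that the preceding $k$
cycles misfire. If the preceding $\lceil2\ell\rceil$ cycles all misfire, then
$B_i\le\sigma^2$. Otherwise the last ignition $t$ is not large, so
\[
B_t+b_t\le h(x_t)+c_2h(x_t)^\gamma=O(\sigma^{\gamma(1-\theta)}),\qquad
B_i\le\alpha^k(B_t+b_t)=O(\sigma^{1+\theta}).
\]
In both cases $B_i<\kappa\sigma/\beta<h(x_i)$ for small $\sigma$, and $i$
ignites. Hence a window of $k+m$ cycles contains an ignition if one of its last
$m$ cycles is good and none of the $m+\lceil2\ell\rceil$ cycles up to its end is
large. For fixed $m$ this has probability at least $1-e_m-o(1)$, where $e_m\to0$
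as $m\to\infty$ by ergodicity. Each ignition belongs to $k+m$ windows, so the
lower frequency is at least $(1-e_m-o(1))/(k+m)$. Letting $\sigma\to0$, and then
$m\to\infty$ and $\theta\to0$, we obtain Eq.~\ref{log}.

(b) Now $b_i\le\bar b_i=\min\{1,c_2(\sigma|X_i|/\beta)^\gamma\}$. Thus
$B_i\le\alpha^i+\bar B_i$, where $\bar B_i=\sum_{j\ge1}\alpha^j\bar b_{i-j}$ is
stationary. The ratio $\bar b_0/\sigma$ tends to zero and is bounded by a
multiple of $|X_0|$, so $E\bar B_0=o(\sigma)$. The lower ignition frequency is at
least $P(h(x_0)>\bar B_0)$, which tends to $P(X_0>0)$. The upper one is at most
$P(X_0>0)$, since ignition requires $X_i>0$. \epf

The constant in Eq.~\ref{log} depends neither on the distribution of the noise
nor on its correlations. Part (b) includes edges of the form $\exp(-1/h)$,
proposed by Wendeker {\em et al.} (2003). With Gaussian noise such an engine
ignites in half of the cycles, although it burns very little in them.

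\medskip\noindent{\bf Gaussian noise.}
From now on the curve is the step and the noise is Gaussian. We need three
standard inequalities. Let $U$ depend on $(X_j)_{j\le0}$ and $W$ on
$(X_j)_{j\ge n}$, $n\ge1$, and let $J$ be an interval. Then
\begin{align}
|{\rm Cov}(U,W)|&\le\alpha^n({\rm Var}\,U\;{\rm Var}\,W)^{1/2},\label{geb}\\
P(U\cap W)&\le[P(U)P(W)]^{1/(1+\alpha^n)}\quad\text{for events }U,W,\label{nel}\\
P(X_1,\dots,X_n\notin J)&\le[1-(1-\alpha)P(X_0\in J)]^n.\label{avo}
\end{align}
By the Markov property the first two reduce to functions of the normal pair
$(X_0,X_n)$, which has correlation $\alpha^n$. They are then the inequalities of
Gebelein (1941) and Nelson (1973). For the third, the transition operator $Q$ is
self-adjoint with eigenvalues $1,\alpha,\alpha^2,\dots$. So for $g$ vanishing on
$J$,
\[
0\le\langle g,Qg\rangle\le\alpha\|g\|^2+(1-\alpha)(Eg)^2
\le[1-(1-\alpha)P(X_0\in J)]\,\|g\|^2 .
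\]
This bounds the norm of $Q$ restricted to the complement of $J$, and gives
Eq.~\ref{avo}.

On the event $S_i=\{h(x_i)>\alpha\}$ cycle $i$ ignites and $B_{i+1}=\alpha\mu_i$,
whatever happened before. Such events occur infinitely often in the past. There
is therefore exactly one stationary regime, and its ignition indicator
$\epsilon_i$ is a function of $(X_j)_{j\le i}$. Splitting according to the last
such event gives, for every $\sigma>0$ and every mixture,
\begin{equation}
p=\sum_{n\ge1}P(S_0\cap S_1^c\cap\dots\cap S_n^c\cap\{\epsilon_n=0\}).
\label{ser}
\end{equation}
By Eq.~\ref{rule} the $n$th term is the normal measure of an explicit finite
union of polyhedra in $\mathbb R^{n+1}$. By Eq.~\ref{avo} the remainder after $n$
terms is at most $[1-(1-\alpha)P(S_0)]^{n+1}$.

For small noise much more explicit formulas hold. Put
$d_k^2=1-2\beta\alpha^{2k}+\beta^2\alpha^{2k}$, and define the width of the $k$th
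threshold and a standard normal variable $G_i$ by
\begin{equation}
\begin{aligned}
w_k&=\frac{\sigma d_k}{1-\beta\alpha^k},&\quad
G_i&=\frac{X_i-\beta\alpha^kX_{i-k}}{d_k}&\quad&\text{(lean side)},\\
w_k&=\sigma,& G_i&=-X_i&&\text{(rich side)}.
\end{aligned}
\label{wid}
\end{equation}
On the lean side $w_k>\sigma$, because
$d_k^2-(1-\beta\alpha^k)^2=2\beta\alpha^k(1-\alpha^k)$. Let $z_k$ be the distance
from $\phi_k$ to $\phi$ in units of $w_k$, counted positive towards $1$. If $x_i$
and $x_{i-k}$ lie in $[\phi_L,1]$ (lean side) or in $[1,\infty)$ (rich side), the
definition of $K_i$ reads
\begin{equation}
K_i\le k\iff G_i>-z_k .
\label{lin}
\end{equation}

\begin{result}
Let $\sigma\to0$.

(a) {\em Inside a plateau.} Fix $\phi$ in plateau $k$. Put $\eta_+=P(K_0>k)$,
$\eta_-=P(K_0<k)$ and $\eta=\eta_++\eta_-$. Then
\begin{equation}
\rho=\frac1k+\frac{\eta_--\eta_+}{k^2}+o(\eta).
\label{pla}
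\end{equation}
For $k\ge2$ one may replace $\eta_+$ by $\Phi(-z_k)$ and $\eta_-$ by
$\Phi(z_{k-1})$. For $k=1$ we have $p\sim\eta_+$, and $p\sim\Phi(-z_1)$ if $\phi$
is nearer to the threshold $\phi_1$ on its side than to $1$.

(b) {\em At a threshold.} Let $\phi\to\phi_k$ with $z_k=z$ fixed. Then $\rho$ has
a limit $R_k(z)$, and
\begin{equation}
\Big|\frac1{R_k(z)}-k-\Phi(-z)\Big|\le\alpha^k\sqrt{k\,\Phi(z)\Phi(-z)} .
\label{thr}
\end{equation}

(c) {\em At an ignition limit.} Fix $\xi\in\mathbb R$. Let $\phi=\phi_L+\xi\sigma$
and $\alpha^L=\sigma/(\beta\phi_L)$, or let $\phi=\phi_R-\xi\sigma$ and
$\alpha^L=\sigma/(\phi_R-1)$. Then, for some $c>0$,
\begin{equation}
\frac1\rho=L+\Psi(\xi,L)+O(\sigma^c),
\label{per}
\end{equation}
where $\Psi(\xi,L)=E\min\{j-L:\ j\in\mathbb Z,\ \xi+X_j>\alpha^{j-L}\}$ is bounded
and has period one in $L$.

(d) {\em Beyond the limits.} For fixed $\phi\notin[\phi_L,\phi_R]$ we have
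$\rho\sim P(\phi_L<x_0<\phi_R)$.
\end{result}

\noindent{\em Proof of (a).} We first show that the events $D_i=\{K_i\ne k\}$
almost never come in pairs. On a block of consecutive cycles $n_0,\dots,n_1$ the
vector $y=\sigma X$ has density proportional to $\exp(-\mathcal E(y)/\sigma^2)$,
where
\[
\mathcal E(y)=\frac{y_{n_0}^2}2+\sum_{n_0<n\le n_1}
\frac{(y_n-\alpha y_{n-1})^2}{2(1-\alpha^2)} .
\]
In these variables $D_i$ is a set independent of $\sigma$. It is contained in the
closed set $\bar D_i$ on which
\begin{equation}
\alpha^k\mu_{i-k}\ge h(x_i)\qquad\text{or}\qquad
\alpha^{k-1}\mu_{i-k+1}\le h(x_i),
\label{def}
\end{equation}
the second alternative being absent for $k=1$. This set does not contain $y=0$.
If one of these inequalities is an equality, then $h(x_i)<1$, so $h$ is linear
with nonzero slope near $x_i$. A small shift $t$ of $y_i$ in the proper direction
then makes it strict, with slack proportional to $|t|$. Thus $\bar D_i$ is the
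closure of an open subset of $D_i$, and Laplace's method gives
\[
\sigma^2\ln\eta\to-I,\qquad I=\min_{\bar D_i}\mathcal E>0 .
\]
The value $I$ is the same for every block containing $i-k,\dots,i$. A minimizer
$y$ has three properties.

(i) Neither inequality in Eq.~\ref{def} holds strictly. Otherwise we could
multiply $y$ by a factor just below one and lower $\mathcal E$.

(ii) If $i<n_1$, then $y_{n_1}=\alpha y_{n_1-1}$, since $y_{n_1}$ is
unconstrained.

(iii) If $i=n_1$, then $y_{n_1}\ne\alpha y_{n_1-1}$. Otherwise the shift $t$ would
cost $O(t^2)$. Its slack would let us multiply $y$ by $1-c|t|$ for a small $c>0$,
lowering $\mathcal E$ at first order.

By (ii) and (iii) on the block $-k,\dots,j$, the minimum of $\mathcal E$ over
$\bar D_0\cap\bar D_j$ exceeds $I$ for $1\le j\le k$. For $j>k$, Eq.~\ref{nel}
gives $P(D_0\cap D_j)\le\eta^{2/(1+\alpha)}$. For $k\ge3$, the second inequality
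of Eq.~\ref{def} is strict on the closed set $\{\alpha^{k-2}\mu_{2-k}\le h(x_0)\}$,
so by (i) the minimum over this set also exceeds $I$. Hence, for some $\delta>0$
and all small $\sigma$,
\begin{equation}
\sup_{j\ge1}P(D_0\cap D_j)\le\eta^{1+\delta},\qquad
P(K_0\le k-2)\le\eta^{1+\delta}.
\label{pair}
\end{equation}

Now let $q_j=P(A_0=j,\epsilon_0=1)$. By stationarity $P(A_0=1)=\rho$ and
$P(A_0=j+1)=P(A_0=j)-q_j$. Summing over the values $1,\dots,k$ of $A_0$,
\begin{equation}
1=k\rho-\sum_{j<k}(k-j)q_j+P(A_0>k).
\label{sum}
\end{equation}
Eq.~\ref{rule} gives $q_j\le P(K_0\le j)$ and $P(A_0>k)\le P(K_{-1}>k)$.
Therefore $\min\{A_0,k\}$ takes each of the values $1,\dots,k$ with probability
$1/k+O(\eta)$.

Let $m$ be the least multiple of $k$ above $\sigma^{-3}$. If none of
$D_{-m},\dots,D_{-1}$ occurs, the ignitions in that stretch have period $k$, and
$A_0=\min\{A_{-m},k\}$. Let $D$ be $\{K_0>k\}$ or $\{K_0<k\}$. By
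Eqs.~\ref{pair} and \ref{geb}, for $1\le j\le k$,
\[
P(D\cap\{A_0=j\})=P(D)\,P(\min\{A_{-m},k\}=j)+O(m\eta^{1+\delta}+\alpha^{m-k}).
\]
Since $\eta=e^{-(I+o(1))/\sigma^2}$, the right side is $P(D)/k+o(\eta)$. It
follows that
\begin{align*}
q_{k-1}&=P(K_0<k,\ A_0=k-1)=\eta_-/k+o(\eta)\qquad(k\ge2),\\
P(A_1=k+1)&=P(K_0>k,\ A_0=k)=\eta_+/k+o(\eta).
\end{align*}
By Eq.~\ref{pair}, $q_j=o(\eta)$ for $j\le k-2$, and
$P(A_0>k+1)\le P(D_{-1}\cap D_{-2})=o(\eta)$. Substitution in Eq.~\ref{sum} gives
Eq.~\ref{pla}.

For the explicit forms, note that in the stated cases $\phi$ is nearer to an end
of its plateau than to the ends of the interval required in Eq.~\ref{lin}. All
widths are at least $\sigma$. So the probability that one of $x_{-k},\dots,x_0$
leaves that interval is negligible against $\Phi(-z_k)+\Phi(z_{k-1})$, where the
second term is omitted for $k=1$. Eq.~\ref{lin} then applies. \epf

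\noindent{\em Proof of (b).} With probability tending to one, $K_i=k$ if
$G_i>-z$ and $K_i=k+1$ otherwise. Hence $EM(m)$ converges for each $m$, and
$\rho$ converges by Eq.~\ref{pack}. Let
\[
T=\min\{j\ge1:\ \alpha^j\mu_0<h(x_j)\}.
\]
If $\epsilon_0=1$, then $T$ is the time of the next ignition. Stationarity gives
the identity of Kac (1947),
\begin{equation}
E[\epsilon_0T]=\sum_{j\ge1}P(A_j=j)=1 .
\label{kac}
\end{equation}
For small $\sigma$ and $j$ above a fixed index, $|X_j|<1$ implies $T\le j$. By
Eq.~\ref{avo}, $T$ has a geometric tail uniformly in $\sigma$. Therefore
$E|T-k-\chi|\to0$, where $\chi$ is the indicator of $\{G_k\le-z\}$, and
Eq.~\ref{kac} becomes
\[
1=\rho\,[k+\Phi(-z)]+{\rm Cov}(\epsilon_0,\chi)+o(1).
\]
Given $X_0$, the variables $\epsilon_0$ and $G_k$ are independent. The correlation
of $G_k$ with $X_0$ is $(1-\beta)\alpha^k/d_k$ on the lean side and $-\alpha^k$ on
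the rich side. As $d_k\ge1-\beta$, its modulus is at most $\alpha^k$. Gebelein's
inequality for this pair bounds the modulus of the covariance by
$\alpha^k[\rho(1-\rho)\Phi(z)\Phi(-z)]^{1/2}$. Eq.~\ref{kac} also gives
$1/R_k\le k+1$. Dividing by $\rho$ we obtain Eq.~\ref{thr}. \epf

\noindent{\em Proof of (c).} Below, $c$ denotes various positive constants. On the
lean side, for $x_j\le1$, the condition defining $T$ is
\[
\xi+X_j>\alpha^{j-L}\mu_0/\phi_L .
\]
The rich side is the same with $-X$ for $X$ and $\mu_0$ for $\mu_0/\phi_L$. We
compare $T$ with
\[
T^*=\min\{j\ge L/2:\ \xi+X_j>\alpha^{j-L}\}.
\]
If $j\ge L$ and $1/\phi_L<\xi+X_j<2/\phi_L$, both times are at most $j$. By
Eq.~\ref{avo} both $T-L$ and $T^*-L$ have uniformly geometric upper tails. In
particular $T$ and $T^*$ have second moments $O(L^2)$.

Outside an event of probability $O(e^{-cL})$ we have $T,T^*\le3L$ and $|X_j|\le L$
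for $0\le j\le3L$. Then $1\le\mu_0/\phi_L\le1+O(\sigma L)$, and $T\ge L/2$ because
$\alpha^{-L/2}>L+|\xi|$. So $T\ne T^*$ requires that, for some $j\le3L$, the number
$\xi+X_j$ falls in a fixed interval of length $O(\sigma L^2)$ with left end
$\alpha^{j-L}$. This has probability $O(\sigma L^3)$. The Cauchy--Schwarz
inequality now gives $E|T-T^*|=O(e^{-cL})$. By Eq.~\ref{geb},
${\rm Cov}(\epsilon_0,T^*)=O(L\alpha^{L/2})$. Thus Eq.~\ref{kac} yields
$1=\rho\,ET^*+O(e^{-cL})$. Since $ET^*=O(L)$, we get $1/\rho=ET^*+O(e^{-cL})$.

Dropping the restriction $j\ge L/2$ from $T^*$ lowers its mean by at most
\[
\sum_{j<L/2}O(L+|j|)\,\Phi(\xi-\alpha^{j-L})^{1/2}=O(e^{-cL}).
\]
This proves Eq.~\ref{per}. The same Gaussian tail bound, together with the
geometric upper tail, shows that $\Psi$ is bounded in $L$. Its periodicity follows
from the stationarity of $X$. \epf

\noindent{\em Proof of (d).} Let $\eta=P(h(x_0)>0)$ and
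$m=\lceil\sigma^{-3}\rceil$. Cycle $0$ ignites if $h(x_0)>\alpha^m$ and
$h(x_{-j})\le0$ for $1\le j\le m$. With Eq.~\ref{nel},
\[
\eta\ge\rho\ge\eta-O(\alpha^m/\sigma)-m\,\eta^{2/(1+\alpha)} .
\]
Both corrections are $o(\eta)$, because $\sigma^2\ln\eta$ has a finite negative
limit. \epf

\medskip\noindent{\bf Burned fuel mass.}
At an ignition $\Delta m_f(i)=V(\mu_i-\alpha^{A_i}\mu_{i-A_i})$, so Result 3
determines the fluctuations of burned mass. Inside plateau 1 misfires are
exponentially rare, and the variance of $\Delta m_f$ is $O(\sigma^2)$.

At the first threshold, in the scaling of Result 3b, misfires are isolated in the
limit. With $m^*=(1-\alpha)V\mu(\phi_1)$ and $p=1-R_1(z)$, the burned mass tends in
law to the values $0$, $m^*$ and $(1+\alpha)m^*$, taken with probabilities $p$,
$1-2p$ and $p$. Therefore
\begin{equation}
{\rm Var}\,\Delta m_f\to(m^*)^2\,[(1+\alpha^2)p-(1-\alpha)^2p^2].
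\end{equation}
For $\alpha=0.08$ and $z=0$, Eq.~\ref{thr} gives $0.315\le p\le0.351$. The
coefficient of variation of the burned mass then has a limit between $0.67$ and
$0.74$ as the noise vanishes.

At an ignition limit, the proof of (c) shows that ignitions with $A_i<L/2$ or
$|X_i|>L$ have frequency $O(e^{-cL})$. All others burn the mass
$V\mu(\phi)(1+o(1))$. Hence
\begin{equation}
E\,\Delta m_f\sim\frac{V\mu(\phi)}{L},\qquad
{\rm Var}\,\Delta m_f\sim\frac{V^2\mu(\phi)^2}{L}.
\end{equation}
Both vanish only as $1/\ln(1/\sigma)$.

We can now compare the two sides. Take a lean and a rich mixture in plateau 1, at
the same small distance in $\phi$ from their thresholds and with the same
$\sigma_{mf}$. By Result 3a and Eq.~\ref{wid},
\begin{equation}
\frac{\ln p_{\rm lean}}{\ln p_{\rm rich}}\to
\frac{(1-\alpha\beta)^2}{1-2\beta\alpha^2+\beta^2\alpha^2}<1 .
\end{equation}
So $p_{\rm lean}/p_{\rm rich}$ grows exponentially as the noise decreases, for
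every residual fraction. On the $\lambda$ axis the width of a threshold is
$w_k/\phi_k^2$ to leading order. This supplies the constant in the estimate
$\sigma_\lambda\sim\lambda^2\sigma_{mf}$ of Wendeker {\em et al.} (2003). For the
values in Tab.~1 the first lean threshold is $4.3$ times as wide in $\lambda$ as
the rich one.

The comparison does require equal distances. Wendeker {\em et al.} used
$\sigma_{mf}=0.1\,\delta m_{fo}$ with $\delta m_{fo}=13.50$, $14.63$ and $21.00$
mg. For these feeds the bounds of Result 1c are normal tail probabilities. They
place the misfire frequency in
\[
[0.008,\ 0.015],\qquad[0.0011,\ 0.0022],\qquad[0.17,\ 0.30],
\]
respectively, for every combustion curve. In the present model the rich feed thus
misfires more than ten times as often as the leanest of the three, because it
lies much closer to its limit.

\section{Conclusions}

We have derived the misfire rate of the two fluid engine model with stochastic
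injection. For the step curve it equals one minus the packing density of
intervals built from the feed, and it bounds the misfire rate of every other
curve with the same limits. With Gaussian noise it is given at every amplitude by
Eq.~\ref{ser}. Weak noise has an exponentially small effect inside a plateau, an
effect of order one at a threshold, and a logarithmic effect at an ignition limit.
The logarithmic law persists for general noise and for continuous curves with edge
exponent below one, and it fails above one. Lean combustion is more sensitive than
rich combustion at equal distance from the stability threshold.

The analysis has limits. The borderline edge exponent $\gamma=1$ is not covered by
Result 2. For a general curve and a mixture away from the ignition limits we have
only the bounds of Result 1. The function $R_k(z)$ is determined by
Eq.~\ref{pack}, but in closed form only up to the error in Eq.~\ref{thr}. Curves
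that stay positive for all mixtures, such as the sigmoid of Daw {\em et al.}
(1998), have no ignition limit and lie outside the model. We have made no
comparison with engine measurements.

\section*{References}

\noindent
Baxendale P. and Mayberry J., 2009, A spectral analysis of the sequence of firing
phases in stochastic integrate-and-fire oscillators, arXiv:0907.3700. \\ \\
Berglund N., 2014, Noise-induced phase slips, log-periodic oscillations, and the
Gumbel distribution, arXiv:1403.7393. \\ \\
Daw C.S., Finney C.E.A., Green J.B., Kennel M.B., Thomas J.F. and Connolly F.T.,
1996, A simple model for cyclic variations in a spark-ignition engine, SAE
Technical Paper No. 962086. \\ \\
Daw C.S., Kennel M.B., Finney C.E.A. and Connolly F.T., 1998, Observing and
modeling nonlinear dynamics in an internal combustion engine, Phys. Rev. E, 57,
2811--2819. \\ \\
Dou X., Chen F., Lin K.K. and Xiao Z.-C., 2026, Numerical analysis for
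leaky-integrate-fire networks under Euler-Maruyama, arXiv:2603.10854. \\ \\
Gavril F., 1972, Algorithms for minimum coloring, maximum clique, minimum covering
by cliques, and maximum independent set of a chordal graph, SIAM J. Comput., 1,
180--187. \\ \\
Gebelein H., 1941, Das statistische Problem der Korrelation als Variations- und
Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung, Z. Angew. Math.
Mech., 21, 364--379. \\ \\
Heywood J.B., 1988, Internal combustion engine fundamentals, McGraw-Hill, New
York. \\ \\
J\"ager T., 2009, Neuronal coding of pacemaker neurons -- a random dynamical
systems approach, arXiv:0903.4664. \\ \\
Kac M., 1947, On the notion of recurrence in discrete stochastic processes, Bull.
Amer. Math. Soc., 53, 1002--1010. \\ \\
Litak G., Wendeker M., Krupa M. and Czarnigowski J., 2005, A numerical study of a
simple stochastic/deterministic model of cycle-to-cycle combustion fluctuations in
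spark ignition engines, J. Vibration and Control, 11, 371--379. \\ \\
Maldonado B.P., Kaul B.C., Schuman C.D., Young S.R. and Mitchell J.P., 2022,
Next-cycle optimal dilute combustion control via online learning of cycle-to-cycle
variability using kernel density estimators, IEEE Trans. Control Syst. Technol.,
30, 2433--2449. \\ \\
Maldonado B.P. and Stefanopoulou A.G., 2018, Non-equiprobable statistical analysis
of misfires and partial burns for cycle-to-cycle control of combustion
variability, ASME conference paper. \\ \\
Nelson E., 1973, The free Markoff field, J. Funct. Anal., 12, 211--227. \\ \\
Novikov A. and Kordzakhia N., 2008, Martingales and first passage times of AR(1)
sequences, Stochastics, 80, 197--210. \\ \\
Stiffler R., Kaul B.C. and Drallmeier J., 2021, Cyclic dynamics of misfires and
partial burns in a dilute spark-ignition engine, Proc. Inst. Mech. Eng. D, 235,
333--345. \\ \\
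Wan F.Y.M. and Tuckwell H.C., 1982, Neuronal firing and input variability, J.
Theor. Neurobiol., 1, 197--218. \\ \\
Wendeker M., Litak G. and Krupa M., 2003, Cycle-to-cycle fluctuations of burned
fuel mass in spark ignition combustion engines, arXiv:nlin/0312068.

\end{document}
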